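# The intermediate closure properties of #P hold relative to an oracle with an infinite polynomial hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogiwara and Hemachandra showed in 1993 that #P is closed under proper subtraction exactly when UP = PP. They left the status of minimum, maximum, halving and proper decrement open. We construct an oracle relative to which #P is closed under all four operations while the polynomial hierarchy is infinite. Relative to this oracle, the Goldwasser–Sipser theorem has a converse: every function with an approximate lower-bound protocol is in #P. In particular, #P = SpanP, UP = NP and SPP = PSPACE. We also determine exactly which polynomial closure properties of #P collapse the hierarchy relative to every oracle.

## 1. Introduction

An *operation* is a map σ: ℕ^t → ℕ. The class #P is *closed under* σ if σ(f₁,…,f_t) ∈ #P whenever f₁,…,f_t ∈ #P. An operation is *monotone* if it is nondecreasing in each argument.

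### 1.1 The problem and previous results

Ogiwara and Hemachandra [OH93] call a polynomial-time operation *hard* if closure under it implies closure under every polynomial-time operation. The latter is equivalent to UP = PP, which collapses the polynomial hierarchy PH. Proper subtraction and integer division are hard.

Four basic operations resisted classification and became the standard candidates for *intermediate* closure properties. The following consequences are known [OH93]; see also the survey [FH06].

| Operation | Closure of #P implies |
|---|---|
| decrement, max(a−1, 0) | NP ⊆ SPP (Torán) |
| halving, ⌊a/2⌋ | ⊕P = SPP |
| maximum | C₌P = SPP |
| minimum | C₌P = SPP and UP = NP |

Conversely, UP = NP implies closure under decrement.

Are these operations hard? Does closure under them collapse PH at all? An unrelativized negative answer to either question would prove P ≠ PP. We settle the relativized questions.

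The closest previous results are as follows.

- Hertrampf, Vollmer and Wagner [HVW95] characterized the closure properties that hold relative to every oracle. Each of the four operations fails relative to some oracle.
- Ikenmeyer and Pak [IP22] study closure properties in order to rule out combinatorial interpretations. For some operations, such as (a−b)², closure collapses PH. They show that closure under a non-monotone operation implies UP = coUP. For other polynomials they rely on oracle separations or on their binomial basis conjecture.
- Fortnow [For99] constructed an oracle relative to which PH is infinite and contained in SPP.
- Aaronson, Ingram and Kretschmer [AIK22] constructed an oracle relative to which PH is infinite and BQP = P^{#P}.

To our knowledge, no oracle with an infinite hierarchy was known for even one of the four closure properties. Closure under minimum would require an oracle with UP = NP and PH infinite. That is itself a long-standing open problem [HRZ95, For21], still recorded as open in June 2026 [C+26].

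### 1.2 New results

Informally, f ∈ LB^X if an Arthur–Merlin protocol with oracle X accepts the claim "f(x) ≥ k" when it is true, and rejects it when k > (1+1/h)f(x). The protocol runs in time poly(|x|+h), and its oracle queries have length poly(|x|). Section 2 gives the formal definition. The Goldwasser–Sipser protocol shows that #P^X ⊆ LB^X for every X.

**Theorem 1.** There is an oracle O such that #P^O = LB^O and PH^O is infinite.

Call an operation σ *tame* if it is monotone, polynomial-time computable, and satisfies the following condition for some polynomial q. For all h, b ≥ 1 and all a, a′ ∈ {0,…,2^b}^t,

$$a_i\le a_i'\le\Big(1+\frac1{q(h+b)}\Big)a_i\ \text{ for all } i\quad\Longrightarrow\quad \sigma(a')\le\Big(1+\frac1h\Big)\sigma(a).$$

**Theorem 2.** Relative to the oracle O of Theorem 1:

1. #P is closed under every tame operation. These include minimum, maximum, halving, decrement, and every monotone operation given by a rational polynomial.
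2. #P is not closed under proper subtraction.
3. #P = SpanP, UP = NP = AM, and SPP = PSPACE.

Thus no relativizing proof shows that the four operations, even taken together, are hard or collapse PH to any level.

For polynomials we obtain a complete classification.

**Theorem 3.** Let σ be a rational polynomial that maps ℕ^t into ℕ. The implication

> if #P^X is closed under σ, then PH^X collapses

holds for every oracle X if and only if σ is not monotone on ℕ^t.

For example, $\binom a1-\binom a2+\binom a3$ is monotone on ℕ. It has a negative coefficient in the binomial basis, so the conjecture of [IP22] says that #P is not closed under it. That conjecture therefore cannot be derived from non-collapse of PH by a relativizing argument.

### 1.3 Method

One step of our proof resembles the *path poisoning* idea of Carleton, Chavrimootoo, Hemaspaandra, Narváez, Taliancich and Welsh [C+26]. They disable the lexicographically first accepting path of a machine, repeat this a constant number of times at polynomial cost, and combine it with padding. Their goal is to compare ambiguity-bounded subclasses of NP.

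Our oracle stores a value f(x) as f(x) strings at random hidden addresses. Stored values depend on the oracle itself, so they are arranged in levels. Padding ensures that only a constant number of levels matter to a given machine. However, that constant grows with the machine's time exponent. To keep PH infinite, we must remove each level without adding any alternations.

Two lemmas do this. A rounding lemma replaces exact stored values by approximations that have NP-type certificates. A poisoning lemma then simulates an NP query to a level by a few adaptive NP queries to the levels below it. The simulation repeatedly poisons the first surviving candidate path. Adaptive simulations compose, so the cost in alternations is paid only once.

We borrow several ideas:

- Encoding answers recursively and randomly on top of a random oracle follows [AIK22].
- The poisoning loop resembles the certificate algorithm of [BI87], and its analysis adapts Razborov's encoding proof of the switching lemma [Raz95].
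- The rounding lemma is in the spirit of the coin-problem reduction in [SV10].

## 2. Preliminaries

Logarithms are base 2, and [m] = {1,…,m}. Circuits have unbounded fan-in AND and OR gates, with literals and constants as inputs. Size is the number of gates. The *width* of a DNF is the largest number of literals in a term.

SpanP functions count the distinct outputs of a nondeterministic polynomial-time machine. A language is in SPP if its characteristic function is a difference of two #P functions. Relativized PSPACE machines make queries of polynomial length.

**Lower-bound protocols.** A *verifier* consists of a clocked deterministic polynomial-time oracle machine V and an integer c ≥ 1. Put p(n) = (n+2)^c. The machine receives:

- a string x;
- an integer k with 1 ≤ k ≤ 2^{p(|x|)};
- a precision h ≥ 1, in unary;
- a coin string ρ and a proof y, each of length p(|x|+h).

It is forced to reject if it attempts more than p(|x|+h) queries, or a query longer than p(|x|). We say that ρ *accepts* (x,k,h) relative to X if some y makes V^X accept.

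A function f: {0,1}* → ℕ is in **LB^X** if there is a verifier such that f(x) ≤ 2^{p(|x|)} for all x, and for all x, k, h:

- if k ≤ f(x), at least 2/3 of the coin strings accept (x,k,h);
- if k > (1+1/h)f(x), at most 1/3 of them do.

Any Arthur–Merlin protocol with the time and query bounds of Section 1.2 can be put in this form by enlarging c.

We use four published results.

**Fact A** [GS86]. Suppose membership in a set S ⊆ {0,1}^m has polynomial-time checkable certificates relative to X. There is an Arthur–Merlin protocol that accepts with probability at least 2/3 if |S| ≥ K, and at most 1/3 if |S| ≤ K/2. It uses the oracle only to check membership certificates.

Apply Fact A to the Cartesian power S^h with K = k^h. Since (1+1/h)^h ≥ 2, we get

$$\#\mathrm P^X\subseteq\mathrm{SpanP}^X\subseteq\mathrm{LB}^X\quad\text{for every }X.\tag{1}$$

**Fact B** [Bop97]. A circuit of depth d and size at most S, where S ≥ 2, has average sensitivity at most γ_d(log S)^{d−1}. The constant γ_d depends only on d.

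**Fact C** [RST15, Theorem 1]. Fix D ≥ 2. For infinitely many N there is a read-once monotone depth-D formula Sip_N on N variables with the following properties. Its layers alternate between AND and OR, and all gates in a layer have the same fan-in. Every circuit of depth at most D−1 and size at most $2^{N^{1/(6(D-1))}}$ agrees with it on at most a 1/2 + N^{−Ω(1/D)} fraction of inputs.

**Fact D** [FSS84]. On a fixed input of length n, a Σ_d^p oracle machine is computed by a circuit in the oracle bits of depth at most d+2 and size 2^{poly(n)}.

## 3. Two lemmas

### 3.1 Poisoning

A *DNF tree of width w* is a Boolean decision tree in which each internal node queries the value of a DNF of width at most w. It is the nonuniform analogue of a P^NP computation.

Let z be a tuple of Boolean variables and let J be a finite set of *rows*. Each row α has a DNF φ_α(z) of width at most w. Given *keys* r: J → [K], define an array b_r(z), indexed by J × [K], by

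$$b_r(z)_{\alpha,y}=1\iff \varphi_\alpha(z)=1\ \text{ and }\ y=r(\alpha).$$

**Lemma 4 (poisoning).** Let F(z,b) be a DNF of width at most w in ν ≥ 2 variables, and let s ≥ 1. For each r there is a DNF tree 𝒯_r over z, of width at most w² and depth O(sw log ν), such that for every fixed z and uniformly random r,

$$\Pr_r\big[\mathcal T_r(z)\ne F(z,b_r(z))\big]\le\big(w|J|/K\big)^s.$$

*Proof.* Delete repeated and contradictory terms from F. At most (2ν+1)^w terms remain. Fix an order on the terms, and on the literals within each term. Write b = b_r(z).

*The algorithm.* We maintain a set Z of array positions known to contain 1. Initially Z is empty. Call a term *viable* if

- its z-literals are true,
- its positive b-literals are true, and
- it contains no literal ¬b_u with u ∈ Z.

Perform the following round up to s times.

1. Find the first viable term T. If there is none, output 0.
2. Evaluate the negative b-literals of T. If all are true, output 1.
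3. Otherwise, let ¬b_u be the first false one. Add u to Z, which poisons T. Also add to Z the positions of all positive b-literals of T.

If all s rounds end in step 3, the run *fails* and outputs 0.

The set Z contains only positions holding 1, so every true term is always viable. Hence a run that does not fail outputs F(z,b).

*Implementation as a DNF tree.* Fix r and Z. A positive literal b_{α,y} is identically false if y ≠ r(α), and equals φ_α(z) otherwise. So the viability of a term is a DNF in z of width at most w². The same is true of the statement "one of the first m terms is viable".

Step 1 therefore takes O(w log ν) queries by binary search. Step 2 takes at most w queries, each to some φ_α. This gives the stated width and depth.

*Failure probability.* Fix z, and suppose that the run with keys r fails. Let T_i be the term chosen in round i, and let u_i = (α_i, r(α_i)) be the position that poisons it. We make two observations.

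(i) *The rows α₁,…,α_s are distinct.* The position u_i is outside Z at the start of round i and inside Z afterwards, so the u_i are distinct. Each row contains at most one 1.

(ii) *T_i has no positive literal in a row α_l with l ≥ i.* Such a literal is true, so it would be b_{u_l}. If l = i, then T_i is contradictory. If l > i, then u_l enters Z in round i, so T_l is not viable in round l. Both cases are impossible.

Define the *signature* of r to consist of:

- the sequence α₁,…,α_s;
- for each i, the index of the literal ¬b_{u_i} within T_i;
- the keys of all rows other than α₁,…,α_s.

By (i), there are at most (w|J|)^s K^{|J|−s} signatures. It remains to show that the signature determines r.

Suppose that failing keys r and r′ have the same signature. Assume inductively that their runs chose the same terms and poisoning positions in all rounds before round i. Then the two runs have the same set Z at the start of round i. Moreover, r and r′ agree outside {α_i,…,α_s}.

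By (ii), the term chosen in round i under either key assignment is also viable under the other. Both runs choose the first viable term, so they choose the same term. The recorded index then gives the same position u_i, and hence r(α_i) = r′(α_i). By induction, r = r′. ∎

### 3.2 Rounding

**Lemma 5 (rounding).** Let h, m ≥ 1 be integers. For each β in a finite index set, let v_β and v′_β be integers with

$$0\le v_\beta\le v'_\beta\le m,\qquad (h+1)(v'_\beta-v_\beta)\le v'_\beta .$$

Let Y consist of independent strings Y_β, each uniform among the strings of length 2m and weight v_β. Define Y′ in the same way with weights v′_β. For every circuit C of depth d and size at most S, where S ≥ 2,

$$\big|\Pr[C(Y)=1]-\Pr[C(Y')=1]\big|\le\gamma_d(\log S)^{d-1}/\sqrt h .$$

The bound does not depend on the number of strings.

*Proof.* Put δ_β = v′_β − v_β. Then v_β − hδ_β ≥ 0. For ξ ∈ {0,1}^{2h+1}, form a string consisting of v_β − hδ_β ones, then δ_β copies of ξ, then zeros up to length 2m. This fits because

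$$v_\beta+(h+1)\delta_\beta\le v_\beta+v'_\beta\le 2m.$$

Permute each of these strings by an independent uniform permutation. If ξ has weight h, the result is distributed as Y. If ξ has weight h+1, it is distributed as Y′.

For fixed permutations, C becomes a circuit in ξ of no greater depth or size. Put I = γ_d(log S)^{d−1}. By Fact B, this circuit changes value across at most I·4^h edges of the cube.

The number of edges between weights h and h+1 is

$$(2h+1)\binom{2h}{h}\ge(2h+1)\frac{4^h}{2\sqrt h}\ge 4^h\sqrt h .$$

So the circuit changes value across a uniformly random such edge with probability at most I/√h. Averaging over the permutations proves the lemma. ∎

## 4. The oracle

### 4.1 Construction

Enumerate the verifiers as (V_e, c_e) for e ≥ 1, and put p_e(n) = (n+2)^{c_e}. The *levels* are the numbers λ = 2^{2^j} with j ≥ 3. Each level is the square of the previous one.

A *block* of level λ is a pair β = (e,x) with e ≤ λ and p_e(|x|) ≤ λ. This implies |x| ≤ λ−2 and c_e ≤ log λ. There are at most λ2^{λ−1} blocks.

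Block β has *rows* (β,t) for t ∈ [2^{λ+1}]. Fix a polynomial-time injective encoding ⟨β,t⟩ of the rows by strings of length 3λ. The *cells* of row (β,t) are the strings 1⟨β,t⟩y with y ∈ {0,1}^{4λ}. They have length 7λ+1.

Choose a uniformly random set A ⊆ {0,1}*. For each level λ, choose a *seed* consisting of:

- **coins:** for each block (e,x) and each i ∈ [λ+1], a list of 100λ coin strings for V_e on x at precision 2^i;
- **permutations:** for each block β, a permutation π_β of [2^{λ+1}];
- **keys:** for each row (β,t), a string r(β,t) ∈ {0,1}^{4λ}.

All of these choices are uniform and independent.

The oracle O contains the strings 0u for u ∈ A, together with certain cells. We choose the cells level by level. When level λ is reached, O is already determined on all strings of length at most λ.

Fix a block β = (e,x) of level λ. For i ∈ [λ+1], let E_i be the largest k ≤ 2^{p_e(|x|)} such that more than half of the coin strings in the i-th list accept (x,k,2^i) relative to O. Put E_i = 0 if there is no such k. This is well defined because the queries have length at most λ.

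The verifier need not be a valid protocol for any function, so the estimates E_i may be inconsistent. We force them to converge by setting

$$g_1=E_1,\qquad g_{i+1}=\max\Big(g_i-\lfloor g_i/2^i\rfloor,\ \min(g_i,E_{i+1})\Big),\qquad g=g_{\lambda+1}.$$

We write g_i(β) and g(β) when the block matters.

Call row (β,t) *occupied* if π_β(t) ≤ g(β). For each occupied row, put the single cell 1⟨β,t⟩r(β,t) into O. Thus exactly g(β) cells of block β belong to O. This completes the construction.

### 4.2 The stored values

**Lemma 6.** For every block of level λ and every i ∈ [λ+1]:

(a) 0 ≤ g ≤ g_i ≤ 2^λ, and g_i − g ≤ 2^{1−i}g_i.

(b) For fixed coins and any integer k, the condition g_i ≥ k is a DNF in the oracle bits of length at most λ. Its width is at most 100λi(λ+2^i)^{log λ}.

(c) If an integer v satisfies v ≤ E_l ≤ (1+2^{−l})v for all l ∈ [λ+1], then g = v.

*Proof.* (a) We have 0 ≤ g₁ ≤ 2^λ and 0 ≤ g_l − g_{l+1} ≤ 2^{−l}g_l. Sum the second inequality over l ≥ i.

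(b) At precision 2^l with l ≤ i, the verifier makes at most W = (λ+2^i)^{log λ} queries. Acceptance by one coin string is therefore a DNF of width at most W. Taking an OR over all k′ ≥ k and all majorities of the list shows that E_l ≥ k is a DNF of width at most 100λW. For k ≤ 0 it is constantly true.

The map u ↦ u − ⌊u/2^l⌋ is nondecreasing on ℕ. Hence g_i = G(E₁,…,E_i) for a monotone function G. So g_i ≥ k is the OR, over all tuples with G(k₁,…,k_i) ≥ k, of the conjunctions of the conditions E_l ≥ k_l. Distributing these conjunctions gives the stated width.

(c) We show by induction that v ≤ g_l ≤ (1+2^{−l})v. This holds for l = 1. If it holds for l, then g_l − v is an integer at most 2^{−l}g_l. Therefore

$$g_l-\lfloor g_l/2^l\rfloor\le v\le\min(g_l,E_{l+1}).$$

So g_{l+1} = min(g_l, E_{l+1}), which lies in the required interval.

Finally, v ≤ E₁ ≤ 2^λ gives v ≤ g ≤ v + 1/2. Hence g = v. ∎

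**Proposition 7.** With probability 1, LB^O ⊆ #P^O.

*Proof.* Consider a triple (β,i,k) at level λ, where β = (e,x). Call it *misjudged* if either of the following holds:

- at least 2/3 of all coin strings accept (x,k,2^i), but at most half of the i-th list does;
- at most 1/3 of all coin strings accept (x,k,2^i), but more than half of the i-th list does.

The coins of level λ are independent of the oracle bits of length at most λ. Condition on those bits. By Hoeffding's inequality, each triple is misjudged with probability at most exp(−100λ/18) ≤ 2^{−5λ}. There are at most 2^{3λ} triples at level λ. By the Borel–Cantelli lemma, with probability 1 only finitely many levels contain a misjudged triple. Fix such an outcome.

Let f ∈ LB^O, with verifier V_e. On input x, compute the least level λ ≥ max(e, p_e(|x|)). Consecutive levels are related by squaring, so λ is polynomially bounded in |x|. Guess a cell of the level-λ block (e,x), and accept if it belongs to O.

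This machine has exactly g(e,x) accepting paths. For all but finitely many x, its level has no misjudged triple. In that case

$$f(x)\le E_i\le(1+2^{-i})f(x)\quad\text{for all }i,$$

and Lemma 6(c) gives g(e,x) = f(x). The finitely many exceptions can be hardwired. ∎

## 5. The hierarchy is infinite

Fix d ≥ 1 and put D = d+7. Define a language L_D(O) as follows. An input consists of 1^n, a top gate type, and positive binary fan-ins w₁,…,w_D whose product N is at most 2^n. It belongs to L_D(O) if the alternating read-once formula with these parameters evaluates to 1 on the first N bits of A at length n. Clearly L_D(O) ∈ PH^O.

**Proposition 8.** Every fixed Σ_d^p oracle machine M decides L_D(O) with probability 0.

*Proof.* Take a large N from Fact C and put n = ⌈log N⌉. Let x_N be the input describing Sip_N. It has length O(n). Let z₀ be the N bits of A on which the formula is evaluated.

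**Setup.** The *background* consists of all other bits of A and the seeds of all levels λ ≤ n. Fix an arbitrary background. Until the last paragraph of the proof, all probabilities are conditional on it.

The bits z₀ occur in O at length n+1. Hence the background determines all cells of levels λ ≤ n.

On input x_N, the machine makes queries of length at most n^κ, for a constant κ ≥ 1. Let λ₁ < … < λ_ℓ be the levels in the interval (n, n^κ]. Then ℓ ≤ 1 + log κ.

Let z_j consist of z₀ and the cell bits of levels λ₁,…,λ_j. These tuples have 2^{poly(n)} variables. By Fact D,

$$M^O(x_N)=C(z_\ell)$$

for a circuit C of depth at most d+2 and size 2^{poly(n)}.

Call a quantity *small* if it is at most $2^{(\log n)^{O(1)}}$. The constants may depend on M, but not on the background or the seeds. Small quantities are closed under sums, products, and raising to a power O(log n). The induction below has a bounded number of steps, so the constants remain bounded.

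A *j-circuit* is obtained from C by replacing each input literal with a DNF tree over z_j of small width and small depth.

A DNF tree is an OR, over its accepting leaves, of ANDs of DNFs and negated DNFs. Thus every j-circuit can be written as an ordinary circuit with

$$\text{depth at most } d+6\quad\text{and size at most } S,\ \text{ where }\log S\text{ is small}.\tag{2}$$

**Claim.** For each j = ℓ, ℓ−1, …, 0 there is a random j-circuit C_j with the following properties. It depends only on the background and the seeds of levels λ_{j+1},…,λ_ℓ. For every value of z₀,

$$\big|\Pr[C_j(z_j)=1\mid z_0]-\Pr[C(z_\ell)=1\mid z_0]\big|\le 2(\ell-j)/n.\tag{3}$$

*Proof of the claim.* Take C_ℓ = C. Given C_j with j ≥ 1, put λ = λ_j. We remove level λ in two steps.

*Step 1: round the stored values.* Let S be the size bound in (2). Choose the least i ≥ 2 such that h = 2^{i−1} − 1 satisfies

$$\sqrt h\ge n\,\gamma_{d+6}(\log S)^{d+5}.$$

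Then 2^i is small, so i ≤ λ for large n.

Let b′ be the array of level-λ cell bits obtained by using g_i(β) in place of g(β) in every block, with the same permutations and keys.

Condition on z₀, on the seeds of all other levels, and on the coins and keys of level λ. This fixes C_j and z_{j−1}. It also fixes g(β) and g_i(β) for every block of level λ. Only the permutations of level λ remain random.

Each cell bit of this level is now either identically 0 or the occupancy bit of its row. So C_j is a circuit in the occupancy bits. The occupancy strings of the blocks are independent and uniform, with weights g(β) in the true array and g_i(β) in b′.

Lemma 6(a) gives (h+1)(g_i − g) ≤ g_i. Apply Lemma 5 with m = 2^λ and average over the conditioning other than z₀. This gives

$$\big|\Pr[C_j(z_j)=1\mid z_0]-\Pr[C_j(z_{j-1},b')=1\mid z_0]\big|\le 1/n.\tag{4}$$

*Step 2: remove the rounded level.* Fix the seeds of all higher levels, and the coins and permutations of level λ. For each row α = (β,t) of level λ, put

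$$\varphi_\alpha(z_{j-1})=\big[\,g_i(\beta)\ge\pi_\beta(t)\,\big].$$

We have λ ≤ n^κ, and 2^i is small. By Lemma 6(b), each φ_α is a DNF of small width. Moreover, b′ = b_r(z_{j−1}) in the notation of Lemma 4, where r is the key assignment of level λ.

Let w be a small bound on the widths of the φ_α and of all DNFs queried in the trees of C_j. Let Q bound the number of the latter DNFs, with log Q small. None of these DNFs depends on r.

Here |J| ≤ 2^{3λ} and K = 2^{4λ}. Since w is small and λ > n, we have w|J|/K ≤ 1/2 for large n.

Apply Lemma 4 with s = ⌈log(Qn)⌉ to each DNF queried in the trees of C_j. Replace each query by the resulting tree. Widths become at most w², and depths are multiplied by a small factor. The result is therefore a (j−1)-circuit, which we call C_{j−1}. Its description depends only on the background and the seeds of levels λ_j,…,λ_ℓ.

The value of z_{j−1} is independent of r. For each such value, a union bound shows that all replaced queries are answered correctly, except with probability at most Q2^{−s} ≤ 1/n. Hence

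$$\Pr\big[C_{j-1}(z_{j-1})\ne C_j(z_{j-1},b')\mid z_0\big]\le 1/n.$$

Together with (4), this proves (3) for j−1, and the claim follows.

**Applying the depth hierarchy theorem.** The circuit C₀ is independent of the uniformly random string z₀. By (2), it has depth at most D−1. Since N > 2^{n−1}, its size is at most $2^{N^{1/(6(D-1))}}$ for large N. Fact C and (3) give

$$\Pr\big[M^O(x_N)=\mathrm{Sip}_N(z_0)\big]\le\frac12+o(1)+\frac{2\ell}{n}\le\frac23.\tag{5}$$

This holds for all sufficiently large N in the family, uniformly over the background.

**From 2/3 to 0.** Let 𝓔 be the event that M^O decides L_D(O). Let 𝓖 be any event that depends on finitely many bits of A and finitely many seeds. For large N, the background determines 𝓖. So (5) gives

$$\Pr[\mathcal E\cap\mathcal G]\le\tfrac23\Pr[\mathcal G].$$

Every measurable event in our product space can be approximated arbitrarily well by such events 𝓖. Approximating 𝓔 itself gives Pr[𝓔] ≤ (2/3)Pr[𝓔]. Hence Pr[𝓔] = 0. ∎

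**Proof of Theorem 1.** There are countably many pairs (d,M). By Proposition 8, with probability 1 the language L_{d+7}(O) lies outside Σ_d^{p,O} for every d. So PH^O is infinite. By Proposition 7 and (1), with probability 1 we also have #P^O = LB^O. ∎

## 6. Closure properties

**Lemma 9.** For every X, the class LB^X is closed under every tame operation.

*Proof.* Let σ be tame with polynomial q, and let f₁,…,f_t ∈ LB^X. We may assume that their verifiers share the same bound p and that q takes positive integer values. On input (x,k,h), put b = p(|x|) and h′ = q(h+b).

Amplify each protocol at precision h′, by parallel repetition and majority, to error at most 1/(3t2^b). Arthur sends coins for all t protocols. Merlin replies with k₁,…,k_t ∈ {0,…,2^b} such that σ(k₁,…,k_t) ≥ k. For each nonzero k_i, he also supplies a proof of the claim f_i(x) ≥ k_i.

Put a_i = f_i(x). If k ≤ σ(a), Merlin succeeds with probability at least 2/3 by choosing k_i = a_i.

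For soundness, a union bound shows that, with probability at least 2/3, no claim with k_i > (1+1/h′)a_i has an accepting proof. In that event, consider any accepted reply and put a′_i = max(a_i, k_i). Monotonicity and tameness give

$$k\le\sigma(k_1,\dots,k_t)\le\sigma(a')\le(1+1/h)\,\sigma(a).$$

The running time is poly(|x|+h), the query lengths are at most p(|x|), and σ(a) has polynomial length. ∎

**Lemma 10.** Minimum, maximum, halving, decrement, and all monotone operations given by rational polynomials are tame.

*Proof.* The claim is immediate for minimum and maximum. For the other operations, note that integers a < a′ ≤ (1+1/h′)a must satisfy a ≥ h′.

For halving and decrement, take h′ = 3h. If a′ > a, then a ≥ 3, so σ(a) ≥ a/3. Hence

$$\sigma(a')-\sigma(a)\le a'-a\le a/(3h)\le\sigma(a)/h.$$

Now let σ be a monotone polynomial operation of degree at most Δ, where Δ ≥ 1. Fix all but one argument at natural numbers, and call the resulting univariate polynomial P. Suppose that a < a′ ≤ (1+1/h′)a, with h′ ≥ Δ.

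Put s = ⌊a/Δ⌋, so that s ≥ a/(2Δ). Let B₀,…,B_Δ be the Lagrange basis polynomials for the nodes 0,…,Δ. Then

$$P(y)=\sum_{l=0}^{\Delta}P(ls)\,B_l(y/s).$$

By monotonicity, 0 ≤ P(ls) ≤ P(a). For y ∈ [0,2a] we have y/s ∈ [0,4Δ]. Differentiating shows that |P′(y)| ≤ c_Δ P(a)/a on [0,2a], where c_Δ depends only on Δ. Therefore

$$P(a')\le(1+c_\Delta/h')\,P(a).$$

Changing the t arguments one at a time increases σ by a factor of at most (1+c_Δ/h′)^t. This is at most 1+1/h when h′ is a sufficiently large constant multiple of h. ∎

**Proof of Theorem 2.** Part 1 follows from Theorem 1 and Lemmas 9 and 10.

For part 2, closure under proper subtraction would put max(1−f, 0) in #P^O for every f ∈ #P^O. Then coNP^O ⊆ NP^O, contradicting Theorem 1.

For part 3, the equality #P^O = SpanP^O follows from (1).

If L ∈ AM^O, then its characteristic function χ_L is in LB^O: reject when k ≥ 2, and run the protocol for L when k = 1. So χ_L ∈ #P^O, which means that L ∈ UP^O. Thus UP^O = NP^O = AM^O.

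Finally, let L ∈ PSPACE^O. It can be decided in time R = 2^{q(|x|)}, for some polynomial q, with queries of polynomial length. The function f(x) = R + χ_L(x) has the following deterministic lower-bound protocol.

- If k ≤ R, accept. If k > R+1, reject.
- If k = R+1 and h ≤ R, accept. This is allowed because k ≤ (1+1/h)f(x).
- If k = R+1 and h > R, decide L in time poly(h), and accept exactly when x ∈ L.

Hence f ∈ #P^O. Since χ_L = f − R, we get L ∈ SPP^O. The reverse inclusion holds for every oracle. ∎

**Proof of Theorem 3.** If σ is monotone, the oracle O refutes the implication.

Suppose that σ is not monotone. Then there are a ∈ ℕ^t and a standard basis vector u with σ(a+u) < σ(a). Put k = σ(a), which is a constant. Assume that #P^X is closed under σ, and let L ∈ NP^X.

The Valiant–Vazirani theorem [VV86], which relativizes, gives f ∈ #P^X and a polynomial q with the following properties, where ρ is a uniform string of polynomial length:

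- if x ∉ L, then f(x,ρ) = 0 for every ρ;
- if x ∈ L, then f(x,ρ) = 1 with probability at least 1/q(|x|).

By closure, G(x,ρ) = σ(a + f(x,ρ)u) is in #P^X. Arthur sends 2q(|x|) independent strings ρ. For each of them, Merlin must exhibit k distinct accepting paths of the machine for G.

If x ∉ L, Merlin always succeeds. If x ∈ L, he succeeds with probability at most e^{−2} < 1/3. Thus coNP^X ⊆ AM^X. By the theorem of Boppana, Håstad and Zachos [BHZ87], which also relativizes, this inclusion collapses PH^X to its second level. ∎

## References

[AIK22] S. Aaronson, D. Ingram, W. Kretschmer. The acrobatics of BQP. CCC 2022. arXiv:2111.10409.

[BHZ87] R. Boppana, J. Håstad, S. Zachos. Does co-NP have short interactive proofs? *Information Processing Letters* 25, 1987.

[BI87] M. Blum, R. Impagliazzo. Generic oracles and oracle classes. FOCS 1987.

[Bop97] R. Boppana. The average sensitivity of bounded-depth circuits. *Information Processing Letters* 63, 1997.

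[C+26] B. Carleton, M. Chavrimootoo, L. Hemaspaandra, D. Narváez, C. Taliancich, M. Welsh. Linked fates: How small of an ambiguity increase can make the difference between equaling and separating from P? arXiv:2606.20399, 2026.

[FH06] P. Faliszewski, L. Hemaspaandra. The consequences of eliminating NP solutions. arXiv:cs/0606009, 2006.

[For99] L. Fortnow. Relativized worlds with an infinite hierarchy. *Information Processing Letters* 69, 1999.

[For21] L. Fortnow. Worlds to die harder for: Open oracle questions for the 21st century. *SIGACT News* 52, 2021.

[FSS84] M. Furst, J. Saxe, M. Sipser. Parity, circuits, and the polynomial-time hierarchy. *Mathematical Systems Theory* 17, 1984.

[GS86] S. Goldwasser, M. Sipser. Private coins versus public coins in interactive proof systems. STOC 1986.

[HRZ95] L. Hemaspaandra, A. Ramachandran, M. Zimand. Worlds to die for. *SIGACT News* 26, 1995.

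[HVW95] U. Hertrampf, H. Vollmer, K. Wagner. On the power of number-theoretic operations with respect to counting. Structure in Complexity Theory Conference, 1995.

[IP22] C. Ikenmeyer, I. Pak. What is in #P and what is not? FOCS 2022. arXiv:2204.13149.

[OH93] M. Ogiwara, L. Hemachandra. A complexity theory for feasible closure properties. *Journal of Computer and System Sciences* 46, 1993.

[Raz95] A. Razborov. Bounded arithmetic and lower bounds in Boolean complexity. In *Feasible Mathematics II*, 1995.

[RST15] B. Rossman, R. Servedio, L.-Y. Tan. An average-case depth hierarchy theorem for Boolean circuits. FOCS 2015. arXiv:1504.03398.

[SV10] R. Shaltiel, E. Viola. Hardness amplification proofs require majority. *SIAM Journal on Computing* 39, 2010.

[VV86] L. Valiant, V. Vazirani. NP is as easy as detecting unique solutions. *Theoretical Computer Science* 47, 1986.
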